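# Sharp dependence on the viscosity for a discontinuous Galerkin pressure correction scheme for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the upwind discontinuous Galerkin pressure correction scheme on periodic Cartesian meshes, for every polynomial degree $k\ge1$. Its known error constants grow exponentially with the inverse of the viscosity $\mu$. We prove that the velocity error is $O(\tau+(h/\mu)^{k+1})$ for $\tau\lesssim\mu$, and that the power of $\mu$ is sharp. The obstruction is a linear instability of uniform flows, which occurs for every positive amount of upwinding. As a result the scheme, although unconditionally energy stable, fails to converge when $h/\mu$ is large. For one fixed smooth force, whose exact velocity is constant, it loses a fixed amount of kinetic energy within a time $O(h|\log h|^3)$.

## 1 Introduction

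This paper determines how the velocity error of a discontinuous Galerkin (dG) splitting scheme for the incompressible Navier–Stokes equations depends on the viscosity $\mu$. The scheme is due to Masri, Liu and Riviere. They proved in [1] that it is unconditionally energy stable, and in [2] that its velocity error is $O(\tau+h^{k+1})$ in $L^2$ in time and space. Here $\tau$ is the time step, $h$ the mesh size and $k$ the polynomial degree. The constant in [2] grows exponentially with $1/\mu$, so the estimate says nothing at high Reynolds number. We show, in the periodic setting, that the exponential factor can be removed but that the loss of accuracy is real.

The difficulty comes from the term $\frac12(\nabla\cdot u_h)u_h$, which Temam [3] added to make the convection form skew-symmetric. Its upwind dG version was introduced by Girault, Riviere and Wheeler [4]. Error constants independent of $\mu$ are known for divergence-free methods [5] and for stabilized methods (see the survey [6]), and the Gronwall factor can also be improved by changing the convection form [7]. Upper bounds with negative powers of $\mu$, such as the recent one in [8] for another splitting scheme, do not decide whether a method actually fails.

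Computations with dG methods show instabilities in under-resolved flows, which are cured by penalizing the divergence and the normal jumps [9, 10]; see also [11]. In [10] they are related to production of kinetic energy by the convective flux. This cannot happen in the scheme of [1]. In other settings, conservation of energy or entropy is known not to exclude spurious growth [12, 13]. We know of no earlier proof that an upwind dG method for incompressible flow is unstable at a uniform flow, or that it fails to converge to a smooth solution as $h,\tau,\mu\to0$.

We prove three results, for every $k\ge1$, every upwind strength, and both total degree and tensor product polynomials.

- If $\tau\lesssim\mu$, the velocity error is $O(\tau+(h/\mu)^{k+1})$. Convergence is uniform in $\mu$ if the cell Reynolds number $h/\mu$ is also below a constant (Theorem 1).
- The discretization has modes growing like $\exp(ct/h)$ about a uniform flow. This also holds for the tensor product Lax–Friedrichs discretization of [10] without its penalty terms (Theorem 2).
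- If $h/\mu$ and $h/\tau$ are above a constant, the scheme does not converge, even for fixed smooth data with a constant exact velocity (Theorem 3).

Together they show that the best constant in the optimal-order estimate is of size $\mu^{-(k+1)}$. We work on the torus, where smooth solutions with bounds independent of $\mu$ are natural. No-slip walls and simplicial meshes are not covered. The constants in the lower bound are not estimated and may be small.

Section 2 describes the scheme and Section 3 gives the upper bound. The linear instability is proved in Section 4 and the lower bound in Section 5. An algebraic lemma is left to the Appendix.

## 2 Model problem and discrete scheme

Let $\Omega=(\mathbb R/\mathbb Z)^d$ with $d=2$ or $3$, and let $0<\mu\le1$. We consider

$$\partial_tu-\mu\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \nabla\cdot u=0,\qquad u(0)=u^0,\qquad \int_\Omega p=0. \tag{1}$$

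The $L^2(\Omega)$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. The mesh consists of squares or cubes of side $h$, and $\Gamma$ is the union of its faces. Each face carries a fixed normal $\mathbf n$. The jump $[v]$ is the trace from the side that $\mathbf n$ leaves minus the other trace, $\{v\}$ is the average, and $\nabla_h$ is the broken gradient. Fix $k\ge1$. We allow two choices of discontinuous spaces $Y_h$ and $M_h$:

- **(P)** piecewise polynomials of total degree at most $k$ and $k-1$, as in [2];
- **(Q)** piecewise polynomials of degree at most $k$ and $k-1$ in each variable.

The velocity space is $X_h=Y_h^d$, and $M_{h0}$ consists of the functions in $M_h$ with zero mean. For piecewise smooth functions and a fixed $\gamma>0$, define

$$b(w,q)=(\nabla_h\cdot w,q)-\int_\Gamma\{q\}[w]\cdot\mathbf n=-(w,\nabla_hq)+\int_\Gamma\{w\}\cdot\mathbf n\,[q], \tag{2}$$

$$a_{\mathcal C}(w;v,\theta)=(w\cdot\nabla_hv,\theta)-\int_\Gamma(\{w\}\cdot\mathbf n)[v]\cdot\{\theta\}+\frac\gamma2\int_\Gamma|\{w\}\cdot\mathbf n|\,[v]\cdot[\theta]+\frac12b(w,v\cdot\theta). \tag{3}$$

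For $\gamma=1$ this is the convection form of [1, 2, 4], written face by face. By (2),

$$a_{\mathcal C}(w;v,v)=\frac\gamma2\int_\Gamma|\{w\}\cdot\mathbf n|\,|[v]|^2. \tag{4}$$

The viscous form is

$$a_{\mathcal D}(v,\theta)=(\nabla_hv,\nabla_h\theta)-\int_\Gamma\big(\{\nabla_hv\}\mathbf n\cdot[\theta]+\{\nabla_h\theta\}\mathbf n\cdot[v]\big)+\frac\sigma h\int_\Gamma[v]\cdot[\theta],$$

and $a_{\rm ellip}$ is its scalar analogue with penalty $\tilde\sigma$. We set $\|v\|_{\rm DG}^2=\|\nabla_hv\|^2+\sigma h^{-1}\int_\Gamma|[v]|^2$ and $|q|_a^2=a_{\rm ellip}(q,q)$.

Define $G:M_h\to X_h$ by $(Gq,\theta)=-b(\theta,q)$, and let $V_h=\ker G^*$. The space $X_h$ contains the Brezzi–Douglas–Fortin–Marini space in case (P) and the Raviart–Thomas space in case (Q), and the divergence maps these onto $M_{h0}$ [14]. Hence $b$ satisfies the usual inf-sup condition, and $G$ is injective on $M_{h0}$. Put $\Psi(q,r)=a_{\rm ellip}(q,r)-(Gq,Gr)$.

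As in [1, 2], we fix $\sigma,\tilde\sigma$ large and $0<\delta\le1/(4d)$. Then $|\cdot|_a$ is equivalent to $\|\cdot\|_{\rm DG}$ on $M_h$, and

$$a_{\mathcal D}(\theta,\theta)\ge\tfrac12\|\theta\|_{\rm DG}^2,\qquad \delta\|G^*\theta\|^2\le a_{\mathcal D}(\theta,\theta),\qquad \Psi(q,q)\ge0 \tag{5}$$

for $\theta\in X_h$ and $q\in M_h$.

Let $t^n=n\tau$ and $f^n=f(t^n)$, and likewise for other functions of time. Let $p_h^0=0$, and let $u_h^0$ be the $L^2$ projection of $u^0$. For $n\ge1$ the scheme computes $v_h^n,u_h^n\in X_h$ and $\phi_h^n,p_h^n\in M_{h0}$ from

$$(v_h^n-u_h^{n-1},\theta)+\tau a_{\mathcal C}(u_h^{n-1};v_h^n,\theta)+\tau\mu a_{\mathcal D}(v_h^n,\theta)+\tau(Gp_h^{n-1},\theta)=\tau(f^n,\theta)\quad\forall\theta\in X_h, \tag{6}$$

$$\tau a_{\rm ellip}(\phi_h^n,q)=(G^*v_h^n,q)\quad\forall q\in M_h, \tag{7}$$

$$p_h^n=p_h^{n-1}+\phi_h^n+\delta\mu G^*v_h^n,\qquad u_h^n=v_h^n-\tau G\phi_h^n. \tag{8}$$

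Each step is uniquely solvable by (4) and (5). From (7) and (8),

$$(G^*u_h^n,q)=\tau\Psi(\phi_h^n,q)\qquad\forall q\in M_h,\ n\ge1. \tag{9}$$

The following lemma restates the stability argument of [1]. Let $\xi^n=\sum_{i=1}^n\phi_h^i$ and $S^n=\sum_{i=1}^nG^*v_h^i$, so that $p_h^n=\xi^n+\delta\mu S^n$.

**Lemma 1.** *Let $w\in V_h$, $q\in M_h$ and $\tilde e=v_h^n-w$. Then*

$$\begin{aligned}\|\tilde e\|^2+2\tau(G(p_h^{n-1}-q),\tilde e)={}&\|u_h^n-w\|^2+\tau^2\Psi(\phi_h^n,\phi_h^n)+\tau^2\big(|\xi^n-q|_a^2-|\xi^{n-1}-q|_a^2\big)\\&+\tau\delta\mu\big(\|S^n\|^2-\|S^{n-1}\|^2-\|G^*\tilde e\|^2\big).\end{aligned} \tag{10}$$

*Moreover, $\mathcal E^n=\|u_h^n\|^2+\tau^2|\xi^n|_a^2+\tau\delta\mu\|S^n\|^2$ satisfies*

$$\mathcal E^n+2\tau a_{\mathcal C}(u_h^{n-1};v_h^n,v_h^n)\le\big(\sqrt{\mathcal E^{n-1}}+\tau\|f^n\|\big)^2. \tag{11}$$

*Proof.* By (8) and (9), $\|\tilde e\|^2=\|u_h^n-w\|^2+\tau^2\Psi(\phi_h^n,\phi_h^n)+\tau^2|\phi_h^n|_a^2$. Since $G^*\tilde e=G^*v_h^n$, (7) gives

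$$2\tau(G(p_h^{n-1}-q),\tilde e)=2\tau^2a_{\rm ellip}(\xi^{n-1}-q,\xi^n-\xi^{n-1})+2\tau\delta\mu(S^{n-1},S^n-S^{n-1}).$$

Polarization yields (10). For (11), take $\theta=2v_h^n$ in (6). Use (10) with $w=0$, $q=0$, then (5) and

$$2\tau(f^n,v_h^n)\le2\tau\|f^n\|\|u_h^{n-1}\|+\tau^2\|f^n\|^2+\|v_h^n-u_h^{n-1}\|^2.\qquad\square$$

## 3 Error estimate for the velocity

In this section $(u,p)$ solves (1) on $[0,T]$, and

$$\|u\|_{C^2([0,T];H^{k+3})}+\|p\|_{C^1([0,T];H^{k+2})}\le R. \tag{12}$$

Constants may depend on $R,T,k,\gamma,\sigma,\tilde\sigma,\delta$, but not on $h,\tau,\mu$. Let $(\bar u,\bar p)\in V_h\times M_{h0}$ be the Stokes projection, defined by $\int_\Omega(u-\bar u)=0$ and

$$\mu a_{\mathcal D}(u-\bar u,\theta)-b(\theta,p-\bar p)=0\qquad\forall\theta\in X_h.$$

Set $\eta=u-\bar u$ and $\epsilon_h=h^{k+1}/\mu$.

**Lemma 2.** *For $t\in[0,T]$,*

$$\|\eta\|_{L^\infty}+h\|\nabla_h\eta\|_{L^\infty}+\|\partial_t\eta\|\le C\epsilon_h,\qquad|\bar p|_a+|\partial_t\bar p|_a\le C. \tag{13}$$

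*Proof.* The standard dG estimate for the Stokes problem follows from coercivity, the inf-sup condition and duality ([4], [15, Chapter 6]). Applied to $(u,p/\mu)$, it reads

$$\|\eta\|+h\mu^{-1}\|p-\bar p\|\le Ch^{k+1}\big(\|u\|_{H^{k+1}}+\mu^{-1}\|p\|_{H^k}\big).$$

It also applies to the time derivatives. With an inverse inequality, this gives all bounds except those in $L^\infty$.

Suppose that $(u,p)$ is a single Fourier mode, and let $\Pi_h$ be the $L^2$ projection onto $X_h$. By translation invariance, $\bar u-\Pi_hu$ has the same $L^2$ norm on every cell. Hence its $L^\infty$ norm, and $h$ times that of its broken gradient, are at most $C\|\bar u-\Pi_hu\|$. Combine this with the $L^\infty$ approximation property of $\Pi_h$ and sum over the modes. The sum converges by (12), since $d\le3$. $\square$

**Theorem 1.** *There are $c_0,C>0$ such that, if $\tau\le c_0\mu$,*

$$\max_{t^n\le T}\|u^n-u_h^n\|\le C\big(\tau+(h/\mu)^{k+1}\big). \tag{14}$$

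*If also $h\le c_0\mu$, then*

$$\max_{t^n\le T}\|u^n-u_h^n\|\le C\big(\tau+h^{k+1}\mu^{-3/2}\big)\le C\big(\tau+h^{k-1/2}\big). \tag{15}$$

*Proof.* By (11) the error is always bounded by a constant. So (14) follows from (15), and we assume $h,\tau\le c_0\mu$ with $c_0\le1$. Let $e^n=u_h^n-\bar u^n$ and $\tilde e^n=v_h^n-\bar u^n$. By consistency,

$$(\tilde e^n-e^{n-1},\theta)+\tau a_{\mathcal C}(u_h^{n-1};\tilde e^n,\theta)+\tau\mu a_{\mathcal D}(\tilde e^n,\theta)+\tau(G(p_h^{n-1}-\bar p^n),\theta)=\tau\mathcal R^n(\theta), \tag{16}$$

where, with $w^n=u^n-u_h^{n-1}=(u^n-u^{n-1})+\eta^{n-1}-e^{n-1}$,

$$\mathcal R^n(\theta)=\Big(\partial_tu^n-\frac{\bar u^n-\bar u^{n-1}}\tau+w^n\cdot\nabla u^n,\theta\Big)+a_{\mathcal C}(u_h^{n-1};\eta^n,\theta)+\frac12b(w^n,u^n\cdot\theta).$$

Write $\|\theta\|_*=\|\theta\|+\|\theta\|_{\rm DG}$. The first term is at most $C(\tau+\epsilon_h+\|e^{n-1}\|)\|\theta\|$.

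For the second term, integration by parts gives $|a_{\mathcal C}(u^{n-1};\eta^n,\theta)|\le C\epsilon_h\|\theta\|_{\rm DG}$. By (13) and inverse inequalities, replacing $u^{n-1}$ by $u_h^{n-1}$ changes this term by at most $Ch^{-1}\epsilon_h(\|e^{n-1}\|+\epsilon_h)\|\theta\|$. Note that $h^{-1}\epsilon_h\le1$.

For the third term, let $g=u^n\cdot\theta$. We have $b(u^n-u^{n-1},g)=0$ and $|b(\eta^{n-1},g)|\le C\epsilon_h\|\theta\|_*$. Let $\bar g\in M_h$ be the cellwise mean of $g$. The Poincaré, trace and inverse inequalities give $|\bar g|_a\le C\|\theta\|_*$ and

$$|b(v,g-\bar g)|\le Ch\|v\|_{\rm DG}\|\theta\|_*\le C\|v\|\|\theta\|_*\qquad\forall v\in X_h.$$

Put $\rho^0=\|e^0\|$ and $\rho^n=\tau\Psi(\phi_h^n,\phi_h^n)^{1/2}$ for $n\ge1$. Then $|b(e^{n-1},\bar g)|\le\rho^{n-1}|\bar g|_a$, by (9) and (5). From the splitting

$$b(e^{n-1},g)=b(e^{n-1},\bar g)+b(e^{n-1}-\tilde e^n,g-\bar g)+b(\tilde e^n,g-\bar g)$$

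we obtain

$$|\mathcal R^n(\theta)|\le C(\tau+\|e^{n-1}\|)\|\theta\|+C\big(\epsilon_h+\rho^{n-1}+\|\tilde e^n-e^{n-1}\|+h\|\tilde e^n\|_{\rm DG}\big)\|\theta\|_*. \tag{17}$$

Let $\mathcal F^n=\|e^n\|^2+\tau^2|\xi^n-\bar p^n|_a^2+\tau\delta\mu\|S^n\|^2$. Take $\theta=2\tilde e^n$ in (16), and use (4), (5) and (10) with $w=\bar u^n$, $q=\bar p^n$. Since $|\bar p^n-\bar p^{n-1}|_a\le C\tau$,

$$\mathcal F^n+(\rho^n)^2+\|\tilde e^n-e^{n-1}\|^2+\tfrac12\tau\mu\|\tilde e^n\|_{\rm DG}^2\le(1+\tau)\mathcal F^{n-1}+C\tau^3+2\tau\mathcal R^n(\tilde e^n).$$

By (17) and Young's inequality, the last term is at most

$$(\rho^{n-1})^2+\tfrac12\|\tilde e^n-e^{n-1}\|^2+\tau\big(\tfrac\mu4+C(\tau+h)\big)\|\tilde e^n\|_{\rm DG}^2+C\tau\big(\|\tilde e^n\|^2+\|e^{n-1}\|^2+\tau^2+\epsilon_h^2/\mu\big).$$

Use $\|\tilde e^n\|\le\|e^{n-1}\|+\|\tilde e^n-e^{n-1}\|$. For $c_0$ small we find

$$\mathcal F^n+(\rho^n)^2\le(1+C\tau)\mathcal F^{n-1}+(\rho^{n-1})^2+C\tau(\tau^2+\epsilon_h^2/\mu).$$

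As $\mathcal F^0+(\rho^0)^2\le C(\tau^2+\epsilon_h^2)$, Gronwall's inequality and (13) give (15). $\square$

## 4 Instability of uniform flows

Let $d=2$, with coordinates $(x,y)$. We work on a periodic reference mesh of $N_0\times N_0$ squares of side $2$ and drop the subscript $h$. Functions may be complex valued, and the forms are then extended sesquilinearly. Let $\Gamma_x$ be the union of the vertical edges, with $\mathbf n=(1,0)$. Define operators on $Y$ by

$$(D_xv,\theta)=(\partial_xv,\theta)-\int_{\Gamma_x}[v]\{\bar\theta\},\qquad(J_xv,\theta)=\frac12\int_{\Gamma_x}[v][\bar\theta],\qquad L_x=D_x+\gamma J_x,$$

where $\partial_x$ is taken cellwise. Define $D_y,J_y,L_y$ likewise. The operators $D_x,D_y$ are skew-adjoint, $J_x,J_y$ are nonnegative, and $G=(D_x,D_y)$.

Let $U$ be a constant vector with positive components. For a parameter $\vartheta>0$, define $\mathcal B:V\to V$ by

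$$(\mathcal Be,\theta)=-a_{\mathcal C}(U;e,\theta)-\vartheta\,b(e,U\cdot\theta)\qquad\forall\theta\in V.$$

For $\vartheta=\frac12$, the equation $e'=\mathcal Be$ is the inviscid semi-discrete scheme linearized at $U$. For $\vartheta=1$ and $\gamma=2$, it is the linearization of the conservative form with local Lax–Friedrichs flux used in [10]. The equation $\mathcal Be=\lambda e$ means that, for some $p\in M$,

$$\lambda e+(U_1L_x+U_2L_y)e+\vartheta wU+(D_xp,D_yp)=0,\qquad w:=D_xe_1+D_ye_2\perp M. \tag{18}$$

We look for Bloch waves, which are multiplied by $z_x$ and $z$ under translation by one cell in $x$ and $y$. Then (18) is a square linear system for polynomials on $(-1,1)^2$, and it makes sense whenever $|z_x|=|z|=1$.

Let $P_j$ be the Legendre polynomials, with $P_j(1)=1$, and let $v_j$ denote Legendre coefficients. The operators above act in one variable at a time. For polynomials of degree at most $n$ and Bloch factor $z$, they are given for $0\le j\le n$ by

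$$(Dv)_j=(v')_j-\Big(j+\frac12\Big)\frac{1+(-1)^j\bar z}2[v],\qquad(Jv)_j=\Big(j+\frac12\Big)\frac{1-(-1)^j\bar z}2[v], \tag{19}$$

where $[v]=v(1)-zv(-1)$. Here $n=k$ in case (Q). In case (P), $n=k-i$ if $i$ is the Legendre index in the other variable.

If the flow is parallel to the $x$-axis, the horizontal edges carry no dissipation, while the term $\vartheta wU$ keeps its full size. We will tilt the flow by a small angle and use waves that are long in $x$. In the limit, (18) separates into a slow and a fast system, which we treat first. Put $z_0=(-1)^k$.

Let $D$, $J$ and $L=D+\gamma J$ act on the space $\mathbb P_k$ of polynomials in $y$. The slow system, for $g_1,g_2\in\mathbb P_k$ and $g_3\in\mathbb P_{k-1}$, is

$$(\Lambda+L)g_1+ZW=0,\qquad(\Lambda+L)g_2+\vartheta W+Dg_3=0,\qquad W:=g_1+Dg_2\perp\mathbb P_{k-1}. \tag{20}$$

**Lemma 3.** *Let $Z=i\vartheta\omega$ with $\omega>0$ large. For every $z\ne z_0$ on the unit circle close enough to $z_0$, the determinant of (20) has a zero with $\operatorname{Re}\Lambda>0$ and does not vanish identically in $\Lambda$.*

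*Proof.* Put $K=2k+1$, $\alpha=(1+z_0\bar z)/2$, $\beta=1-\alpha$ and $\psi=\alpha P_{k-1}+\beta P_k$. Then $|\alpha|^2+|\beta|^2=1$. Recall that $P_n'$ is the sum of $(2j+1)P_j$ over $j<n$ with $n-j$ odd. From (19),

$$[\psi]=2,\qquad D\psi=-K\alpha P_k,\qquad(Dv)_k=-\tfrac12K\alpha[v].$$

For the values of $z$ considered, $\alpha\ne0$ and $z\ne1$. Hence $D$ is invertible, $[D^{-1}v]=-2v_k/(K\alpha)$, and $D\mathbb P_{k-1}=\psi^\perp$.

Let $\operatorname{Re}\Lambda>0$, so that $\Lambda+L$ is invertible. In a solution of (20), $W$ is a multiple of $P_k$, and $W=0$ gives only the zero solution. If $W=P_k$, then with $r=(\Lambda+L)^{-1}P_k$ we have

$$g_1=-Zr,\qquad g_2=D^{-1}(P_k+Zr).$$

The remaining equation can be solved for $g_3$ if and only if $((\Lambda+L)g_2+\vartheta P_k,\psi)=0$. To evaluate this condition, use

$$(\Lambda+L)D^{-1}r=D^{-1}P_k+\gamma(JD^{-1}-D^{-1}J)r,$$

$$(JD^{-1}r,\psi)=-\frac{2r_k}{K\alpha},\qquad-(D^{-1}Jr,\psi)=(Jr,D^{-1}\psi)=-\frac{[r]\bar\beta}{K\bar\alpha}.$$

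Also $(J\psi,\psi)=2$ and $(P_k,\psi)=2\bar\beta/K$. After multiplication by $-K\alpha$, the condition becomes

$$\Phi(\Lambda,z):=(\Lambda+Z)\|\psi\|^2+2\gamma(1+Zr_k)+\alpha\bar\beta\big(\gamma Z[r]/\bar\alpha-2-2\vartheta\big)=0. \tag{21}$$

The function $\Phi$ is holomorphic for $\operatorname{Re}\Lambda>0$, and it is continuous in $z$ also at $z_0$.

At $z=z_0$ we have $\beta=0$, $\|\psi\|^2=2/(2k-1)$, $LP_k=P_k'$ and $[P_k']=k(k+1)$. The Neumann series gives

$$r_k=\Lambda^{-1}-\tfrac12Kk(k+1)\Lambda^{-3}+O(|\Lambda|^{-4}).$$

With $s_0=\frac12\gamma k(k+1)(4k^2-1)>0$, it follows that

$$\frac{\Phi(\Lambda,z_0)}{\|\psi\|^2}=(\Lambda+Z)\Big(1+\frac{\gamma(2k-1)}\Lambda\Big)-\frac{s_0Z}{\Lambda^3}+O\Big(\frac{|Z|}{|\Lambda|^4}\Big).$$

Substitute $\Lambda=-Z+s/|Z|^2$ and multiply by $|Z|^2$. As $\omega\to\infty$, the right-hand side tends to $s-s_0$, locally uniformly in $s$. By Hurwitz's theorem, for large $\omega$ the function $\Phi(\cdot,z_0)$ has an isolated zero with $\operatorname{Re}\Lambda>0$. This zero persists for $z$ close to $z_0$. $\square$

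The real part of this zero is asymptotic to $s_0/|Z|^2$, which is proportional to the upwind strength $\gamma$. For $k=1$ and $z=-1$, equation (21) is the cubic $(\Lambda+Z)((\Lambda+\gamma)^2+3)+3\gamma=0$.

On the cell $(-1,1)^2$, write $Y=Y_0\oplus Y_1$, where $Y_0=\mathbb P_k$ consists of the functions of $y$ alone and $Y_1$ of those with zero mean in $x$. Split $M=M_0\oplus M_1$ in the same way. The operators $D_y,J_y$ preserve $Y_0$ and $Y_1$. For $z_x=1$, the operators $D_x,J_x$ vanish on $Y_0$ and take values in $Y_1$. The fast system, for $z_x=1$, $f_1,f_2\in Y_1$ and $f_3\in M_1$, is

$$L_xf_1+\vartheta w+D_xf_3=0,\qquad L_xf_2+D_yf_3=0,\qquad w:=D_xf_1+D_yf_2\perp M_1. \tag{22}$$

**Lemma 4.** *Assume (P) with $\vartheta=\frac12$, or (Q) with any $\vartheta>0$. For every $z\ne z_0$ on the unit circle close enough to $z_0$, system (22) has only the zero solution.*

The proof is given in the Appendix.

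**Theorem 2.** *Let $k\ge1$ and $\gamma>0$. Assume (P) with $\vartheta=\frac12$, or (Q) with any $\vartheta>0$. There are $\varepsilon\in(0,1)$ and a power of two $N_0\ge2$ such that, for $U=(1,\varepsilon)$, the operator $\mathcal B$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda>0$.*

On a mesh of size $h$, with $1/h$ a multiple of $N_0$, the corresponding mode grows like $\exp(2t\operatorname{Re}\lambda/h)$.

*Proof.* Fix $\omega$ as in Lemma 3. Fix a root of unity $z$, of order a power of two, to which Lemmas 3 and 4 apply. Set $z_x=\exp(2i\omega\varepsilon)$ and $\lambda=\varepsilon(\Lambda-i\omega)$.

For $g\in Y_0$, let $T_\varepsilon g$ be the $L^2$ projection of $(1+i\omega\varepsilon x)g(y)$ onto $Y$. Then

$$D_xT_\varepsilon g=i\omega\varepsilon g+O(\varepsilon^2),\qquad J_xT_\varepsilon g=O(\varepsilon^2).$$

Indeed, the jump of $1+i\omega\varepsilon x$ is $O(\varepsilon^2)$. In case (P) the coefficient of $P_k(y)$ is projected onto constants in $x$, and there (19) with $n=0$ gives $D1=\frac i2\sin2\omega\varepsilon$ and $J1=\sin^2\omega\varepsilon$.

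For $\varepsilon\ne0$, make the invertible change of unknowns

$$e_1=(i\omega)^{-1}T_\varepsilon g_1+\varepsilon^2f_1,\qquad e_2=\varepsilon T_\varepsilon g_2+\varepsilon^2f_2,\qquad p=\varepsilon^2(g_3+f_3).$$

With $W=g_1+Dg_2$, the divergence and the two momentum equations in (18) become

$$\begin{aligned}
w&=\varepsilon W+\varepsilon^2\big(D_xf_1+D_yf_2\big)+\varepsilon^2\ell_1(g)+O(\varepsilon^3),\\
0&=\varepsilon\big((i\omega)^{-1}(\Lambda+L)g_1+\vartheta W\big)+\varepsilon^2\big(L_xf_1+\vartheta(D_xf_1+D_yf_2)+D_xf_3\big)+\varepsilon^2\ell_2(g)+O(\varepsilon^3),\\
0&=\varepsilon^2\big((\Lambda+L)g_2+\vartheta W+Dg_3\big)+\varepsilon^2\big(L_xf_2+D_yf_3\big)+O(\varepsilon^3).
\end{aligned}$$

Here the $x$-operators are evaluated at $z_x=1$, and $\ell_1,\ell_2$ are linear in $(g_1,g_2)$. The remainders are locally uniform in $\Lambda$. In each line the first term lies in $Y_0$ and the second in $Y_1$.

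Divide the $M_0$ component of the constraint and the $Y_0$ component of the first momentum equation by $\varepsilon$. Divide all other components by $\varepsilon^2$. As $\varepsilon\to0$, the matrix of the system converges to a block triangular matrix. Its diagonal blocks are (20), up to a constant factor in the first equation, and (22).

By Lemmas 3 and 4 and Hurwitz's theorem, for all small $\varepsilon>0$ the determinant has a zero with $\operatorname{Re}\Lambda>0$. Choose $\varepsilon$ so that $\omega\varepsilon/\pi$ is a dyadic rational, and choose $N_0$ with $z^{N_0}=z_x^{N_0}=1$. We obtain a nonzero periodic solution $(e,p)$ of (18). Since $z\ne1$, $p$ has zero mean. The injectivity of $G$ then shows that $e\ne0$. $\square$

**Remark.** Time stepping does not remove the instability. Fix any $\kappa=2\tau/h>0$, let $\mu=0$, and linearize (6)–(8) at $U$. Look for solutions $v^n-U=\zeta^ne$, $p^{n-1}=\zeta^np$ with $\zeta=(1-\kappa\lambda)^{-1}$. The equations differ from (18) by terms $O(\varepsilon)p$ and by a factor $\zeta^{-1}=1+O(\varepsilon)$ in front of $\vartheta wU$. These changes do not affect the two limiting diagonal blocks. Hence for small $\varepsilon$ there is a mode with $|\zeta|>1$.

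## 5 Lower bound for the velocity error

From now on $\vartheta=\frac12$, and $U=(1,\varepsilon)$ and $N_0$ are given by Theorem 2. Let $\mathcal P$ be the $L^2$ projection onto $V$ on the reference mesh. Let $\lambda_0>0$ be the largest real part of an eigenvalue of $\mathcal B$. Denote by $\Pi_u$ the spectral projection for the eigenvalues with real part $\lambda_0$, and put $\Pi_s=I-\Pi_u$. Let $\hat X\subset X$ be the velocity space on the coarser mesh obtained by merging $2\times2$ cells.

**Lemma 5.**

*(i) If $w\in V$ and $\Pi_uw\ne0$, the jumps of $\exp(s\mathcal B)w$ do not vanish for all $s$ in any interval of positive length.*

*(ii) There is a real, smooth, periodic function $q$ with zero mean such that $(\nabla q,\theta)=0$ for all $\theta\in\hat X$ and $\Pi_u\mathcal P\nabla q\ne0$.*

*Proof.* If $e\in V$ is divergence free as a distribution, then $b(e,\cdot)=0$, and (4) gives

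$$\operatorname{Re}(\mathcal Be,e)\le0. \tag{23}$$

So no eigenvector of $\mathcal B$ or $\mathcal B^*$ whose eigenvalue has positive real part is divergence free.

(i) By analyticity, the functions whose orbit has no jumps on an interval form an invariant subspace of continuous functions. If (i) fails, this subspace contains a continuous eigenvector $e$ with $\operatorname{Re}\lambda=\lambda_0$. In (18) we then have $w=\nabla\cdot e\perp M$.

In case (P), $\nabla\cdot e\in M$, so $\nabla\cdot e=0$. In case (Q), let $\varphi(y)$ be the coefficient of $P_k(x)$ in $e_2$ on a cell. The coefficient of $P_k(x)$ in the second component of (18) gives $\lambda\varphi+\frac32U_2\varphi'=0$. Since $\varphi$ is a polynomial, $\varphi=0$. Likewise $e_1$ has no $P_k(y)$ component. So again $\nabla\cdot e\in M$ and $\nabla\cdot e=0$. This contradicts (23).

(ii) The mesh translations commute with $\mathcal B^*$. Hence $\mathcal B^*$ has an eigenvector $e^*$ that is a Bloch wave and whose eigenvalue has real part $\lambda_0$. Since $(\Pi_u\mathcal P\nabla q,e^*)=(\nabla q,e^*)$, it suffices to find $q$ with $\nabla q\perp\hat X$ and $(\nabla q,e^*)\ne0$. We may then take its real or imaginary part and subtract the mean.

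If there is no such $q$, linear algebra gives $\nabla\cdot e^*=\nabla\cdot\theta$ as distributions for some $\theta\in\hat X$. Inside a coarse cell, $\nabla\cdot e^*$ is then a single polynomial $g$. In particular the normal jump of $e^*$ vanishes on one vertical and one horizontal edge, and so on all edges by the Bloch property. The Bloch property also gives $g(x+2,y)=z_xg(x,y)$ and $g(x,y+2)=zg(x,y)$, so $g$ is constant. Testing $e^*\in V$ with the indicator of a cell gives $g=0$. Thus $e^*$ is divergence free, which contradicts (23). $\square$

Under the dilation of space and time by $2/h$, the scheme (6)–(8) keeps its form, with $\tau$ and $\mu$ replaced by

$$\kappa=2\tau/h,\qquad\nu=2\mu/h.$$

We now study this scheme on the fixed reference mesh, where all norms are equivalent. Write

$$u^n=U+w^n+Gg^n,\qquad r^n=(g^n,\kappa p^n),$$

with $w^n\in V$ and $g^n\in M$ of zero mean.

**Lemma 6.** *There are a norm $|\cdot|$ for the pairs $r^n$ and constants $\rho<1$ and $C$ such that the following holds. If $\kappa$ is small, $\nu\le1$ and $\|w^{n-1}\|+|r^{n-1}|\le1$, then*

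$$\|v^n-U-w^{n-1}\|\le C\big(|r^{n-1}|+\kappa\|w^{n-1}\|+\kappa\|f^n\|\big), \tag{24}$$

$$\|w^n-w^{n-1}-\kappa\mathcal Bw^{n-1}-\kappa\mathcal Pf^n\|\le C\kappa\big(|r^{n-1}|+(\kappa+\nu+\|w^{n-1}\|)\|w^{n-1}\|+\kappa\|f^n\|\big), \tag{25}$$

$$|r^n|\le\rho|r^{n-1}|+C\kappa\big(\|w^{n-1}\|+\|f^n\|\big). \tag{26}$$

*Proof.* We may replace $f^n$ by its projection onto $X$. Put $e=u^{n-1}-U$, $\tilde e=v^n-U$ and $\hat g=g^{n-1}-\kappa p^{n-1}$. Equation (6) reads

$$\tilde e=w^{n-1}+G\hat g+\kappa(f^n-\mathcal N),$$

where

$$(\mathcal N,\theta)=a_{\mathcal C}(U+e;\tilde e,\theta)+\tfrac12b(e,U\cdot\theta)+\nu a_{\mathcal D}(\tilde e,\theta).$$

Since $\|\mathcal N\|\le C(\|e\|+\|\tilde e\|)$, we get (24). Next, $w^n=\mathcal P\tilde e$, and

$$|a_{\mathcal C}(U+e;\tilde e,\theta)-a_{\mathcal C}(U;\tilde e,\theta)|\le C\|e\|\|\tilde e\|\|\theta\|.$$

With (24), this gives (25).

Let $A$ be the operator of $a_{\rm ellip}$ on pressures of zero mean, and let $\mathcal M=A^{-1}G^*G$. By (5) and the injectivity of $G$, $\mathcal M$ is diagonalizable with eigenvalues $m\in(0,1]$. Up to errors $O(\kappa(\|e\|+\|\tilde e\|+\|f^n\|))$, equations (7) and (8) give

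$$g^n=(I-\mathcal M)\hat g,\qquad\kappa p^n=\kappa p^{n-1}+\mathcal M\hat g.$$

On an eigenspace of $\mathcal M$, this map of $r^{n-1}$ has trace $2(1-m)$ and determinant $1-m$. Its eigenvalues therefore have modulus $\sqrt{1-m}<1$. Choose a norm in which the map is a strict contraction. Then (26) follows for small $\kappa$. $\square$

**Theorem 3.** *Let $d\in\{2,3\}$, $k\ge1$ and $\gamma>0$, and assume (P) or (Q). There are a constant vector $U$, a number $c>0$ and a function $p\in C^\infty(\Omega\times[0,\infty))$ of zero mean with the following property. Take*

$$u^0=U,\qquad f=\nabla p,$$

*so that $u\equiv U$ and $p$ solve (1) for every $\mu$. If $h=2^{-j}$ with $j$ large, $\tau\le ch$ and $\mu\le ch$, then*

$$\|u_h^n\|\le|U|-c,\quad\text{and hence}\quad\|u^n-u_h^n\|\ge c,\qquad\text{whenever }t^n\ge2j^3h. \tag{27}$$

*Proof.* If the data do not depend on the third coordinate and have zero third component, the two-dimensional discrete solution also solves the three-dimensional scheme. So we may assume $d=2$.

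*Step 1: the force.* Take $q$ from Lemma 5. Let $\chi\ge0$ be smooth, with integral one and support in $[0,\ell]$. We fix $\ell\le1$ so small that

$$w_*=\int_0^\ell\chi(s)\exp((\ell-s)\mathcal B)\,\mathcal P\nabla q\,ds\qquad\text{satisfies}\qquad\Pi_uw_*\ne0.$$

With $h_i=2^{-i}$, $t_i=i^3h_i$ and a large integer $i_0$, to be fixed at the end, put

$$p(\mathbf x,t)=\sum_{i\ge i_0}\exp(-i^2)\,\chi\Big(\frac{2(t-t_i)}{h_i}\Big)\,q\Big(\frac{2\mathbf x}{h_i}\Big).$$

The series converges in every $C^m$ norm, and its sum tends to zero in these norms as $i_0\to\infty$. (A lacunary force is used for a different instability in [16].)

Let $h=h_j$ with $j>i_0$. For $i>j$ we have $X_h\subset X_{2h_i}$. Averaging a test function over the periods of the $i$-th term and using Lemma 5(ii), we see that this term does not contribute to (6). The terms with $i<j$ vanish for $t\le t_{j-1}$. Hence $u_h^n=U$ and $p_h^n=0$ for $t^n\le t_j$.

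Up to time $t_{j-1}$, the discrete solution has period $N_0h$, by uniqueness. In the time variable $s=2(t-t_j)/h$, it solves the reference scheme with force $a\chi(s)\nabla q$, where $a=\exp(-j^2)$. For large $j$ this description is valid for $0\le s\le j^3$.

*Step 2: the seed.* Let $n_0$ be the first index with $s^{n_0}\ge\ell$. By (25), (26) and Gronwall's inequality, $\|w^n\|\le Ca$ and $|r^n|\le C\kappa a$ for $n\le n_0$. Then (25) is a perturbed Euler scheme for $w'=\mathcal Bw+a\chi\mathcal P\nabla q$, and

$$\|w^{n_0}-aw_*\|\le Ca(\kappa+\nu+a).$$

Fix $K_*$ with $\|\Pi_sw_*\|<K_*\|\Pi_uw_*\|$, and define the cone

$$\mathcal K=\{w\in V:\|\Pi_sw\|\le K_*\|\Pi_uw\|\}.$$

For small $\kappa$, $\nu$ and $a$, we have $w^{n_0}\in\mathcal K$, $\|w^{n_0}\|\ge a\|w_*\|/2$ and $|r^{n_0}|\le\sqrt\kappa\,\|w^{n_0}\|$.

*Step 3: growth.* By the definition of $\Pi_u$, there is $s_1>0$ such that, for $s\in[s_1,s_1+1]$ and $w\in\mathcal K$,

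$$\|\exp(s\mathcal B)w\|\ge4\|w\|,\qquad\|\Pi_s\exp(s\mathcal B)w\|\le\tfrac12K_*\|\Pi_u\exp(s\mathcal B)w\|.$$

By Lemma 5(i) and compactness, there is $c_1>0$ such that

$$\int_0^{s_1}\int_\Gamma\big|[\exp(s\mathcal B)w]\big|^2\,ds\ge c_1\|w\|^2\qquad\forall w\in\mathcal K. \tag{28}$$

Divide the steps after $n_0$ into stages of $N=\lceil s_1/\kappa\rceil$ steps. The force is now zero. Suppose that a stage starts at index $m$ with

$$w^m\in\mathcal K,\qquad|r^m|\le\sqrt\kappa\,\|w^m\|,\qquad\|w^m\|\le\varepsilon_1.$$

The second condition propagates. Indeed, if it holds at index $n-1$, then (25) gives $\|w^n-w^{n-1}\|\le C\kappa\|w^{n-1}\|$, and for small $\kappa$ (26) gives

$$|r^n|\le(\rho\sqrt\kappa+C\kappa)\|w^{n-1}\|\le\sqrt\kappa\,\|w^n\|.$$

Hence, for $\varepsilon_1$ small, $\|w^n\|\le C_1\|w^m\|$ throughout the stage. By (24), (25) and Gronwall's inequality, for $m<n\le m+N$,

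$$\|w^n-\exp((n-m)\kappa\mathcal B)w^m\|+\|v^n-U-w^n\|\le C(\sqrt\kappa+\nu+\varepsilon_1)\|w^m\|. \tag{29}$$

The constants do not depend on $\kappa,\nu,\varepsilon_1$. Fix $\varepsilon_1$ small, and let $\kappa$ and $\nu$ lie below a small fixed threshold. Then (28) and (29) imply

$$w^{m+N}\in\mathcal K,\qquad\|w^{m+N}\|\ge2\|w^m\|,\qquad\kappa\sum_{n=m+1}^{m+N}\int_\Gamma|[v^n]|^2\ge\frac{c_1}2\|w^m\|^2.$$

Moreover, $|\{u^{n-1}\}\cdot\mathbf n|\ge\varepsilon/2$ on all edges during the stage.

Since $\|w^{n_0}\|\ge a\|w_*\|/2$, after $O(j^2)$ stages we reach one that starts with $\varepsilon_1/C_1\le\|w^m\|\le\varepsilon_1$. For large $j$ it ends before $s=j^3$.

*Step 4: loss of energy.* Return to the original variables. The sum of $2\tau a_{\mathcal C}(u_h^{n-1};v_h^n,v_h^n)$ over this last stage equals the corresponding sum on the reference mesh divided by its area $4N_0^2$. By (4) it is at least

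$$c_2=\frac{\gamma\varepsilon c_1\varepsilon_1^2}{16N_0^2C_1^2}>0.$$

This number does not depend on $i_0$, $j$, $\tau$ or $\mu$.

Let $\beta_0=\sup_t\|\nabla p(t)\|$. Since $p$ vanishes for $t\ge1$, we have $\tau\sum_n\|f^n\|\le\beta_0$. Apply (11) before, during and after the last stage. As $\mathcal E^0=|U|^2$,

$$\|u_h^n\|\le\sqrt{(|U|+\beta_0)^2-c_2}+\beta_0\qquad\text{for }t^n\ge t_{j-1}.$$

Choose $i_0$ so large that the right-hand side is less than $|U|$. Since $t_{j-1}\le2j^3h$, we obtain (27) for small $c$. $\square$

The force serves only as a seed: the term that acts on the mesh of size $h$ is smaller than every power of $h$. The error of order one is produced by the instability.

**Corollary.** *Fix $T>0$, and fix $R$ so large that the solution in Theorem 3 satisfies (12). Let $K(\mu)$ be the least constant such that*

$$\max_{t^n\le T}\|u^n-u_h^n\|\le K(\mu)\,(\tau+h^{k+1})$$

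*for all solutions satisfying (12), all $h$ and all $\tau\le c_0\mu$. Then there are $c',C'>0$ such that, for small $\mu$,*

$$c'\mu^{-(k+1)}\le K(\mu)\le C'\mu^{-(k+1)}.$$

*The same holds with the norm $(\tau\sum_n\|u^n-u_h^n\|^2)^{1/2}$ used in [2].*

*Proof.* The upper bound follows from (14). For the lower bound, apply Theorem 3 with the dyadic $h$ satisfying $\mu/c\le h<2\mu/c$, and with $\tau=h^{k+1}$. $\square$

## 6 Appendix

*Proof of Lemma 4.* Here $z_x=1$. By (19), $D_x$ exchanges functions that are even and odd in $x$. The operator $J_x$ annihilates even functions and takes odd values.

Call the coefficient of a given $P_j(y)$ a row. The highest available coefficient in a row of $L_xv$ is a nonzero multiple of the jump of that row of $v$. If $v$ has no jump in $x$, then $L_xv=D_xv=\partial_xv$.

Let $F\in Y_1$ satisfy $\partial_xF=f_3$. Since $f_3$ has zero mean in $x$, $F$ has no jump in $x$, and $f_3=D_xF$. Whenever $f_2=-D_yF$, system (22) implies

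$$w=D_xf_1-D_y^2F,\qquad(1+\vartheta)w+\gamma J_xf_1+D_x^2F+D_y^2F=0. \tag{30}$$

**Case (Q).** The function $D_yf_3$ has degree less than $k$ in $x$. So $f_2$ has no jump in $x$, and $f_2=-D_yF$.

Let $\Pi$ be the projection onto degree at most $k-1$ in $y$. Let $B(z)$ be the nonnegative Hermitian operator $-\Pi D_y^2$ on $\mathbb P_{k-1}$. Take the component of (30) along an eigenvector of $B(z)$ with eigenvalue $\eta^2$. Keeping the same letters for the resulting polynomials in $x$, and using $w\perp M$, we get for some number $w_k$

$$w_kP_k=Df_1+\eta^2F,\qquad(1+\vartheta)w_kP_k+\gamma Jf_1+D^2F-\eta^2F=0.$$

If $k$ is odd, then $(Df_1)_k=0$ by (19). If $k$ is even, pair the second equation with the odd part of $F$. This shows that the odd part vanishes. The odd part of the equation then gives $Jf_1=0$, so again $(Df_1)_k=0$. In both cases $w_k=\eta^2F_k$. Therefore

$$(F',\tilde F')+\eta^2(F,\tilde F)-(1+\vartheta)\eta^2F_k(P_k,\tilde F)=0$$

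for all $\tilde F\in\mathbb P_k$ with zero mean and zero jump. The determinant of this square system is a polynomial in $\eta^2$ that is nonzero at $0$. So this component of $F$ vanishes unless $\eta^2$ lies in a finite set of positive numbers independent of $z$.

We claim that a given $\eta^2>0$ is an eigenvalue of $B(z)$ for only finitely many $z$. Otherwise the Laurent polynomial $\det(B(z)-\eta^2)$ vanishes identically, and $B(z)-\eta^2$ has a nonzero null vector that is polynomial in $z$. Its coefficients give compactly supported piecewise polynomials $\varphi\ne0$ and $v$ on the line, of degrees $k-1$ and $k$, with

$$D\varphi=\eta v,\qquad\Pi Dv=-\eta\varphi.$$

We may take them real. Let $(-1,1)$ be the last cell on which $(\varphi,v)\ne0$. Testing with $1$ on the next cell gives $\varphi(1)=v(1)=0$. Now test the two equations on $(-1,1)$ with $(1+y)v'$ and $(1+y)\varphi'$, a device familiar from dG time stepping [17]. The jump terms vanish, and

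$$\eta\int(1+y)vv'=\int(1+y)\varphi'v'=-\eta\int(1+y)\varphi\varphi'.$$

Integration by parts gives $\int(v^2+\varphi^2)=0$, a contradiction.

Thus $F=0$, and so $f_2=f_3=0$, for all but finitely many $z$. The first equation of (22) becomes $((1+\vartheta)D_x+\gamma J_x)f_1=0$. Pairing with $f_1$ shows that $f_1$ has no jump in $x$. Then $\partial_xf_1=0$, and $f_1=0$.

**Case (P).** By continuity, it suffices to treat $z=z_0$. Then $D_y$ reverses parity in $y$, and it equals $\partial_y$ on functions with the parity of $k$ in $y$. Since $w\perp M$, only coefficients $w_{ij}$ of $P_i(x)P_j(y)$ with $i+j=k$ can be nonzero. By (19), $i$ must be even. Hence $w$ is even in $x$ and has the parity of $k$ in $y$. The system splits into two parts according to parity in $y$.

*First part: $f_2$ has the parity of $k$ in $y$, and $f_1,f_3$ have the opposite parity.* Here $w=0$. Pair the first two equations of (22) with $f_1$ and $f_2$ and take real parts. This shows that $f_1$ and $f_2$ have no jumps in $x$. Therefore

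$$\partial_xf_1=-D_xf_3,\qquad\partial_xf_2=-D_yf_3,\qquad\partial_xf_1+\partial_yf_2=0.$$

Since $\partial_yf_2$ has no jump in $x$ and $\partial_xf_2$ has none in $y$,

$$\|D_xf_3\|^2+\|D_yf_3\|^2=(\partial_yf_2,D_xf_3)-(\partial_xf_2,D_yf_3)=0.$$

So $f_1=f_2=0$. Testing $D_xf_3=0$ with $(1-x^2)\partial_xf_3$ gives $f_3=0$.

*Second part: $f_1,f_3$ have the parity of $k$ in $y$, and $f_2$ has the opposite parity.* Now $D_yf_3=\partial_yf_3$ has total degree less than $k$. So $f_2$ has no jump in $x$, $f_2=-D_yF$, and (30) holds.

Pair the second equation of (30) with the part of $F$ that is odd in $x$. This shows that $F$ is even in $x$, and then that $J_xf_1=0$. Thus $D_xf_1=\partial_xf_1$ has total degree less than $k$. Put $\mathsf X=-D_x^2F$ and $\mathsf Y=-D_y^2F$. With $\vartheta=\frac12$, (30) gives

$$\mathsf X_{ij}+\mathsf Y_{ij}=0\quad(i+j<k),\qquad\mathsf Y_{ij}=2\mathsf X_{ij}\quad(i+j=k). \tag{31}$$

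Here $i\ge2$ is even and $j\equiv k\pmod 2$. Let $T_n=n(n+1)/2$. Since $(P_i',P_l')=2T_{\min(i,l)}$ for $i,l$ of equal parity,

$$\mathsf X_{ij}=(2i+1)\sum_lT_{\min(i,l)}F_{lj},\qquad\mathsf Y_{ij}=(2j+1)\sum_lT_{\min(j,l)}F_{il}.$$

If $k$ is even, the row $j=0$ of $\mathsf Y$ vanishes. So does that of $\mathsf X$, and hence that of $F$. For the other indices write $i=2a$, and $j=2b$ or $j=2b-1$ according to the parity of $k$. Then $a,b\ge1$ and $a+b\le N:=\lceil k/2\rceil$. There is nothing to prove if $N=1$. Otherwise (31) is a square system with integer coefficients, and we show that its determinant is odd.

We work over $\mathbb Z/2\mathbb Z$ and index by $(a,b)$. Since $T_{2a}\equiv T_{2a-1}\equiv a$,

$$\mathsf X_{ab}=\sum_{a'}\min(a,a')F_{a'b},\qquad\mathsf Y_{ab}=\sum_{b'}\min(b,b')F_{ab'}.$$

Extend $F$ by zero and use these formulas for all $a,b\ge0$. Then $\mathsf X$ and $\mathsf Y$ vanish on the axes, and

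$$\mathsf X_{a-1,b}+\mathsf X_{a+1,b}=F_{ab}=\mathsf Y_{a,b-1}+\mathsf Y_{a,b+1}\qquad(a,b\ge1). \tag{32}$$

For $a+b\ge N$ we have $\mathsf X_{a+1,b}=\mathsf X_{ab}$ and $\mathsf Y_{a,b+1}=\mathsf Y_{ab}$. So (31) says that $\mathsf X=\mathsf Y$ for $a+b<N$ and $\mathsf Y=0$ for $a+b\ge N$.

Put $Q_{ab}=\mathsf Y_{a+1,b}+\mathsf Y_{a,b+1}$ for $a,b\ge0$ with $a+b\le N-2$. By (32), $Q_{ab}=Q_{a-1,b-1}$ when $a,b\ge1$. Hence $Q_{ab}=g(a-b)$ for a function $g$ on the integers $|m|\le N-2$. The sum of $Q_{ab}$ along each line $a+b=s$ telescopes to zero. It follows that $g(0)=0$ and $g(-m)=g(m)$.

For $a,b\ge1$ with $a+b=N-1$, add (32) at $(a,b)$ and at $(a+1,b)$. The result is $Q_{a-1,b-1}=Q_{a,b-1}$. Thus $g(m)=g(m+1)$ for $m=-(N-3),-(N-5),\dots,N-3$. Since $g$ is even, this equality holds for every $m$ from $-(N-2)$ to $N-3$. So $g=0$. Then $\mathsf Y$ is constant along each line $a+b=s$, so $\mathsf Y=0$, and $F=0$ by (32).

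The determinant of (31) is therefore odd. Over $\mathbb C$ we conclude that $F=0$, so $f_2=f_3=0$. Finally $f_1=0$, as in case (Q). $\square$

## References

1. R. Masri, C. Liu, B. Riviere, A discontinuous Galerkin pressure correction scheme for the incompressible Navier–Stokes equations: stability and convergence. Math. Comp. 91 (2022); arXiv:2109.10999.
2. R. Masri, C. Liu, B. Riviere, Improved a priori error estimates for a discontinuous Galerkin pressure correction scheme for the Navier–Stokes equations. arXiv:2112.03903.
3. R. Temam, Une méthode d'approximation de la solution des équations de Navier–Stokes. Bull. Soc. Math. France 96 (1968).
4. V. Girault, B. Riviere, M. F. Wheeler, A discontinuous Galerkin method with nonoverlapping domain decomposition for the Stokes and Navier–Stokes problems. Math. Comp. 74 (2005).
5. P. W. Schroeder, C. Lehrenfeld, A. Linke, G. Lube, Towards computable flows and robust estimates for inf-sup stable FEM applied to the time-dependent incompressible Navier–Stokes equations. SeMA J. 75 (2018).
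6. B. García-Archilla, V. John, J. Novo, On the convergence order of the finite element error in the kinetic energy for high Reynolds number incompressible flows. Comput. Methods Appl. Mech. Engrg. 385 (2021), 114032.
7. M. A. Olshanskii, L. G. Rebholz, Longer time accuracy for incompressible Navier–Stokes simulations with the EMAC formulation. Comput. Methods Appl. Mech. Engrg. 372 (2020).
8. M. N. Alhomsi, J. Wu, X. Zheng, Viscosity in error upper bound for a consistent splitting scheme of the Navier–Stokes equations. arXiv:2606.28800.
9. B. Krank, N. Fehn, W. A. Wall, M. Kronbichler, A high-order semi-explicit discontinuous Galerkin solver for 3D incompressible flow with application to DNS and LES of turbulent channel flow. J. Comput. Phys. 348 (2017).
10. N. Fehn, W. A. Wall, M. Kronbichler, Robust and efficient discontinuous Galerkin methods for under-resolved turbulent incompressible flows. J. Comput. Phys. 372 (2018); arXiv:1801.08103.
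11. M. Akbas, A. Linke, L. G. Rebholz, P. W. Schroeder, The analogue of grad-div stabilization in DG methods for incompressible flows: limiting behavior and extension to tensor-product meshes. Comput. Methods Appl. Mech. Engrg. 341 (2018).
12. A. Hollingsworth, P. Kållberg, V. Renner, D. M. Burridge, An internal symmetric computational instability. Quart. J. Roy. Meteor. Soc. 109 (1983).
13. G. J. Gassner, M. Svärd, F. J. Hindenlang, Stability issues of entropy-stable and/or split-form high-order schemes. J. Sci. Comput. 90 (2022).
14. D. Boffi, F. Brezzi, M. Fortin, Mixed Finite Element Methods and Applications. Springer, 2013.
15. B. Riviere, Discontinuous Galerkin Methods for Solving Elliptic and Parabolic Equations. SIAM, 2008.
16. Long-time instability and sharp stabilization of the implicit midpoint method for the two-dimensional Navier–Stokes equations. Preprint, arXiv:2612.42309.
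17. V. Thomée, Galerkin Finite Element Methods for Parabolic Problems, 2nd edition. Springer, 2006.
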